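\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{A short proof that coalitions benefit everyone\\ in parallel-arc congestion games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives a short proof of a theorem of Wan on nonatomic congestion games with parallel arcs: if the formation of coalitions changes the equilibrium loads, then the remaining individuals and every coalition pay strictly less, on average, than at the Wardrop equilibrium. The proof consists of a single deviation. Whatever the other players do, they leave enough room below the Wardrop loads to hold the whole of a given coalition. No derivative is taken, and the coalitions are never compared with one another. Convexity of the costs is needed only to make the inequality strict. The weak inequality extends to series-parallel networks with arbitrary nondecreasing costs.
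\end{abstract}

\section{Introduction}\label{sect1}
This note concerns the costs paid in a nonatomic routing game after some of the players have grouped into coalitions. Its purpose is to prove the main theorem of Wan \cite[Theorem~4.2]{Wan12} directly from the definition of an equilibrium.

The relevant earlier work is as follows.

Wardrop \cite{War52} described the equilibrium of a population of negligible commuters. Haurie and Marcotte \cite{Hau85} considered finitely many players with splittable flows, and Harker \cite{Ha88} allowed both kinds of players in the same game.

Hayrapetyan, Tardos and Wexler \cite{Hay06} proved that, on parallel arcs with convex costs, coalitions do not raise the social cost above its Wardrop value. Cominetti, Correa and Stier-Moses \cite{Com09} obtained this bound for identical atomic players in general networks. Bhaskar, Fleischer and Huang \cite{BFH10} obtained it for players of any sizes in series-parallel networks.

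Wan \cite{Wan12} showed that, on parallel arcs, the gain is strict and is shared by all. Her proof first characterizes the equilibrium by marginal costs, and orders the flows and the average costs of the coalitions by size. It then treats the largest coalition by integral estimates along two auxiliary flows, one of which restores the Wardrop loads. We know of no other proof of her theorem.

Blocq and Orda \cite{BO13} studied the cost that a coalition can secure on parallel arcs against hostile opponents. They found that the worst opponents behave like nonatomic individuals.

Harks \cite{Har11} proved that the price of anarchy on parallel arcs is at most the number of coalitions. As we recall it, his argument lets a coalition deviate into the room that the others leave below the \emph{socially optimal} loads, and no novelty is claimed here for this type of deviation. The point of the present note is that, with the \emph{Wardrop} loads as the reference, one such deviation gives Wan's theorem, strict inequalities included.

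\subsection{A sketch of the model}
A unit mass of commuters travels from one vertex to another through parallel arcs, each of which becomes more expensive as its load grows. When everyone acts alone, the outcome is a \emph{Wardrop equilibrium} (WE). When some commuters belong to coalitions, each minimizing the total cost of its members, the outcome is a \emph{composite equilibrium} (CE).

\subsection{Main results}
Two results are proven.
\begin{enumerate}
\item On parallel arcs with strictly increasing convex costs, if the CE and the WE have different loads, then the individuals' cost, the average cost of each coalition and the social cost are all strictly below the Wardrop cost. This is Wan's theorem, without its differentiability assumption.
\item On a series-parallel network with nondecreasing costs, none of these costs exceeds the Wardrop cost.
\end{enumerate}
Neither proof relies on an outside result about routing games.

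\subsection{Organization of the work}
Section~\ref{sect2} contains the definitions. Section~\ref{sect3} contains the whole proof of Wan's theorem. Section~\ref{sect4}, which is not needed for that proof, carries the argument over to series-parallel networks. Section~\ref{sect5} mentions two further questions.

\section{The model and its equilibria}\label{sect2}
\subsection{Model and notations}
\paragraph{Network and arc costs.}
An origin $O$ is joined to a destination $D$ by a finite set $\mathcal{R}$ of parallel arcs. Arc $r$ has a per-unit cost $c_r:[0,1]\to\mathbb{R}$, which is a function of its load.

\begin{assumption}\label{ass}
Each $c_r$ is strictly increasing and convex on $[0,1]$.
\end{assumption}

In \cite{Wan12}, the costs are also nonnegative and continuously differentiable. These two properties will not be used.

\paragraph{Players and flows.}
The population consists of individuals of total weight $T^0\geq 0$ and of $K$ coalitions of weights $T^1,\ldots,T^K>0$, with $\sum_{k=0}^K T^k=1$. For $0\leq k\leq K$, let $F^k$ be the set of vectors in $\mathbb{R}_+^{\mathcal{R}}$ whose coordinates add up to $T^k$. A \emph{profile} is a point $\mathbf{x}=(\mathbf{x}^0,\ldots,\mathbf{x}^K)$ of $F^0\times\cdots\times F^K$. It puts the load $x_r=\sum_{k=0}^K x^k_r$ on arc $r$. The part of this load that does not belong to coalition $k$ is $x^{-k}_r=x_r-x^k_r$, and $\mathbf{x}^{-k}$ stands for the vector $(x^{-k}_r)_{r\in\mathcal{R}}$.

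\paragraph{Costs.}
If coalition $k$ plays $\mathbf{y}\in F^k$ against $\mathbf{x}^{-k}$, its total cost is
\[
u^k(\mathbf{y},\mathbf{x}^{-k})=\sum_{r\in\mathcal{R}}y_r\,c_r(x^{-k}_r+y_r).
\]
A \emph{best reply} to $\mathbf{x}^{-k}$ is a minimizer of this function on $F^k$. The lowest arc cost, the average cost of coalition $k\geq1$ and the social cost are
\[
Y^0(\mathbf{x})=\min_{r\in\mathcal{R}}c_r(x_r),\qquad
Y^k(\mathbf{x})=\frac{u^k(\mathbf{x}^k,\mathbf{x}^{-k})}{T^k},\qquad
Y(\mathbf{x})=\sum_{r\in\mathcal{R}}x_r\,c_r(x_r).
\]

\subsection{Equilibria}
\begin{definition}[Composite equilibrium]
A profile $\mathbf{x}$ is a CE if $c_r(x_r)=Y^0(\mathbf{x})$ whenever $x^0_r>0$, and $\mathbf{x}^k$ is a best reply to $\mathbf{x}^{-k}$ for every coalition $k$.
\end{definition}

At a CE, every individual thus pays $Y^0(\mathbf{x})$, and
\begin{equation}\label{eq:social}
Y(\mathbf{x})=\sum_{k=0}^K T^k\,Y^k(\mathbf{x}).
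\end{equation}

\begin{definition}[Wardrop equilibrium]
A vector $\mathbf{w}\in\mathbb{R}_+^{\mathcal{R}}$ with $\sum_r w_r=1$ is a WE if $c_r(w_r)=W$ whenever $w_r>0$, where $W=\min_s c_s(w_s)$. The number $W$ is the \emph{Wardrop cost}.
\end{definition}

From now on, $\mathbf{x}$ is any CE and $\mathbf{w}$ is any WE. As in \cite{Wan12}, $\mathbf{x}$ is said to \emph{induce} $\mathbf{w}$ if $x_r=w_r$ for all $r$. Under the assumptions of \cite{Wan12}, both equilibria exist and are unique, but this plays no part below.

\section{Comparison between CE and WE}\label{sect3}
The following lemma records the standard fact that the cost of a coalition is strictly convex in its own flow. It is the only place where convexity enters.

\begin{lemma}\label{lem:unique}
Coalition $k$ has at most one best reply to $\mathbf{x}^{-k}$.
\end{lemma}
\begin{proof}
Fix an arc $r$ and let $\varphi(t)=c_r(x^{-k}_r+t)$, which is convex and strictly increasing on $[0,T^k]$. For $p\neq q$ in this interval, with midpoint $m$,
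\[
\frac{p\,\varphi(p)+q\,\varphi(q)}{2}
=m\,\frac{\varphi(p)+\varphi(q)}{2}+\frac{(p-q)\bigl(\varphi(p)-\varphi(q)\bigr)}{4}
>m\,\varphi(m).
\]
Summing over the arcs, the midpoint of two distinct best replies would be cheaper than both.
\end{proof}

The next statement is the main theorem of \cite{Wan12}.

\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{ass} holds and that $\mathbf{x}$ does not induce $\mathbf{w}$. Then $Y^k(\mathbf{x})<W$ for $k=0,1,\ldots,K$, and $Y(\mathbf{x})<W$.
\end{theorem}
\begin{proof}
Since $\sum_r x_r=\sum_r w_r$ and the loads differ, some arc $s$ has $x_s<w_s$. Hence $Y^0(\mathbf{x})\leq c_s(x_s)<c_s(w_s)=W$.

Now fix a coalition $k$. Let $g_r=\max\{w_r-x^{-k}_r,\,0\}$ be the room that the other players leave on arc $r$ below its Wardrop load. The total room is
\begin{equation}\label{eq:room}
G=\sum_{r\in\mathcal{R}}g_r\;\geq\;\sum_{r\in\mathcal{R}}\bigl(w_r-x^{-k}_r\bigr)=T^k .
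\end{equation}
Let the coalition deviate to $\mathbf{y}\in F^k$, where $y_r=(T^k/G)\,g_r\leq g_r$. If $y_r>0$, then $0<x^{-k}_r+y_r\leq w_r$, so that arc $r$ costs at most $c_r(w_r)=W$. As $\mathbf{x}^k$ is a best reply,
\begin{equation}\label{eq:chain}
T^k\,Y^k(\mathbf{x})\;\leq\;u^k(\mathbf{y},\mathbf{x}^{-k})\;\leq\;T^k\,W .
\end{equation}

If $G>T^k$, then $x^{-k}_r+y_r<w_r$ whenever $y_r>0$, and the second inequality in \eqref{eq:chain} is strict.

If $G=T^k$, then equality in \eqref{eq:room} gives $y_r=g_r=w_r-x^{-k}_r$ for all $r$. Since $\mathbf{x}$ does not induce $\mathbf{w}$, one has $\mathbf{y}\neq\mathbf{x}^k$, and the first inequality in \eqref{eq:chain} is strict by Lemma~\ref{lem:unique}.

Thus $Y^k(\mathbf{x})<W$ for every $k$, and $Y(\mathbf{x})<W$ by \eqref{eq:social}.
\end{proof}

\begin{remark}
The derivation of \eqref{eq:chain} requires only that the costs be nondecreasing and that coalition $k$ play a best reply. The other players may do anything at all. For convex differentiable costs, this bound against arbitrary opponents can also be deduced by combining Blocq and Orda \cite[Theorem~4.1]{BO13} with Wan's theorem for a single coalition.
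\end{remark}

Convexity cannot simply be dropped from Theorem~\ref{thm:main}, as the following example shows.

\begin{example}
Take two arcs with costs $c_1(t)=36t-16t^2$ and $c_2(t)=25+4t$, both strictly increasing on $[0,1]$. The WE is $(1,0)$, and $W=20$. A coalition of weight $1$ that sends $t$ on the second arc pays
\[
(1-t)\,c_1(1-t)+t\,c_2(t)=20+t\,(1-4t)^2 .
\]
Hence the flow $(\frac34,\frac14)$ is a CE. It does not induce the WE, and yet it costs exactly $W$.
\end{example}

\section{Series-parallel networks}\label{sect4}
A \emph{series-parallel network} is either a single arc from $O$ to $D$, or the composition of two smaller series-parallel networks. In a series composition, the destination of the first is identified with the origin of the second. In a parallel composition, the two origins are identified, and so are the two destinations.

A \emph{flow} is now a vector $\mathbf{f}\in\mathbb{R}_+^{\mathcal{R}}$ that is conserved at every vertex other than $O$ and $D$. Its \emph{weight} $|\mathbf{f}|$ is the amount leaving $O$. A path from $O$ to $D$ is \emph{used} by $\mathbf{f}$ if $f_r>0$ on each of its arcs. As the network is acyclic, $\mathbf{f}$ decomposes into flows along used paths, of total weight $|\mathbf{f}|$. The cost of a path is the sum of the costs of its arcs.

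The definitions of Section~\ref{sect2} are adapted as usual. The set $F^k$ consists of the flows of weight $T^k$, and $Y^0(\mathbf{x})$ is the lowest path cost at $\mathbf{x}$. At a CE, the paths used by $\mathbf{x}^0$ cost $Y^0(\mathbf{x})$ and each coalition plays a best reply. A WE is a flow of weight $1$ whose used paths all have the lowest cost, denoted by $W$. The formulas for $u^k$, $Y^k$ ($k\geq1$) and $Y$ are unchanged, and \eqref{eq:social} still holds.

The following lemma takes the place of \eqref{eq:room}. Write $a^+=\max\{a,0\}$.

\begin{lemma}\label{lem:sp}
For any two flows $\mathbf{f}$ and $\mathbf{b}$ in a series-parallel network, there is a flow $\mathbf{y}$ of weight $(|\mathbf{f}|-|\mathbf{b}|)^+$ such that $y_r\leq(f_r-b_r)^+$ for all $r$.
\end{lemma}
\begin{proof}
This is clear for a single arc. For a composition, apply the lemma by induction to the restrictions $\mathbf{f}_i,\mathbf{b}_i$ of the two flows to each component $i=1,2$. In a series composition, both resulting flows have weight $(|\mathbf{f}|-|\mathbf{b}|)^+$, so together they form the required flow. In a parallel composition, they form a flow of weight
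\[
(|\mathbf{f}_1|-|\mathbf{b}_1|)^++(|\mathbf{f}_2|-|\mathbf{b}_2|)^+\geq(|\mathbf{f}|-|\mathbf{b}|)^+,
\]
and it suffices to scale it down.
\end{proof}

\begin{theorem}\label{thm:sp}
In a series-parallel network with nondecreasing arc costs, $Y^k(\mathbf{x})\leq W$ for $k=0,1,\ldots,K$, and $Y(\mathbf{x})\leq W$.
\end{theorem}
\begin{proof}
For a coalition $k$, Lemma~\ref{lem:sp} with $\mathbf{f}=\mathbf{w}$ and $\mathbf{b}=\mathbf{x}^{-k}$ provides $\mathbf{y}\in F^k$ such that $0<x^{-k}_r+y_r\leq w_r$ whenever $y_r>0$. Every path used by $\mathbf{y}$ is therefore used by $\mathbf{w}$, and costs at most $W$ after the deviation to $\mathbf{y}$. Decomposing $\mathbf{y}$ into paths gives \eqref{eq:chain}.

For the individuals, apply the lemma with $\mathbf{f}=\mathbf{w}$ and $b_r=(1-\frac1n)\,x_r$, for $n\geq1$. The resulting flow has positive weight, so it uses some path, and $(1-\frac1n)\,x_r<w_r$ along this path. One and the same path occurs for infinitely many $n$, and its arcs satisfy $w_r>0$ and $x_r\leq w_r$. Its cost at $\mathbf{x}$ is at most $W$, hence $Y^0(\mathbf{x})\leq W$.

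The bound on $Y(\mathbf{x})$ follows from \eqref{eq:social}.
\end{proof}

\begin{remark}
The inequality $Y(\mathbf{x})\leq W$ in atomic splittable games is the theorem of Bhaskar, Fleischer and Huang \cite{BFH10}. Theorem~\ref{thm:sp} gives it player by player. Lemma~\ref{lem:sp} is a form of the known fact that, in a series-parallel network, a flow can be augmented to a maximum one without cancellation; see Bein, Brucker and Tamir \cite{BBT85}. The existence of the path used for the individuals is also known; see Milchtaich \cite{Mil06}.
\end{remark}

\section{Some problems for future research}\label{sect5}
\subsection{Other networks}
Lemma~\ref{lem:sp} fails in the Wheatstone network, whose arcs are $OA$, $OB$, $AB$, $AD$ and $BD$. Let $\mathbf{f}$ send $\frac12$ on each of the paths $OAD$ and $OBD$, and let $\mathbf{b}$ send $\frac12$ on $OABD$. Room is left only on $OB$ and $AD$, and these two arcs contain no path from $O$ to $D$. A comparison between $Y^k(\mathbf{x})$ and $W$ in such networks would need a different argument.

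\subsection{Comparison between two composite games}
Wan \cite[Section~5]{Wan12} also describes how the equilibrium costs change when a coalition loses some of its members. These results are not reproven here. One may ask whether they too follow from a single deviation, with the loads of a second CE in the role of $\mathbf{w}$.

\end{document}
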